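\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}

\begin{document}

\title[Optimal higher derivative estimates in all dimensions]{Optimal higher derivative estimates for Stokes flow between rigid inclusions of general shape in all dimensions}
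\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Stokes flow between two freely suspended rigid inclusions at distance $\ep$ in $\R^d$, $d\ge2$. We assume only that the contact is nondegenerate and that the boundaries are $C^{m+1,\gamma}$. For every $m\ge1$ we prove pointwise estimates for $\nabla^{m+1}u$ and $\nabla^mp$, and we find the leading term of the singularity. The pressure blows up like $\ep^{-1}$, $\ep^{-3/2}|\ln\ep|^{-1}$, $\ep^{-3/2}$, $\ep^{-2}|\ln\ep|^{-1}$, $\ep^{-2}$ for $d=2,3,4,5$ and $d\ge6$, respectively, and each derivative costs a factor $\ep^{-1/2}$. In every geometry these rates are attained for an open dense set of boundary data. For $d=2,3$ they are attained exactly when a certain torque about the contact point is nonzero.
\end{abstract}

\maketitle

\section{Introduction}

Let $D\subset\R^d$, $d\ge2$, be a bounded domain filled with a viscous fluid, in which two rigid inclusions $D_1$ and $D_2$ are suspended. They stay away from $\partial D$, while the gap between them has a small width $\ep$. Let $e(u)=\frac12(\nabla u+\nabla u^T)$, let $\Psi=\{\psi:e(\psi)=0\}$ be the space of rigid motions, and let $\sigma[u,p]=2\mu e(u)-p\mathbb I$ be the Cauchy stress, with $\mu>0$. The velocity $u\in H^1(D;\R^d)$ and the pressure $p$ solve
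\begin{equation}\label{main}
\begin{cases}
\mu\Delta u=\nabla p,\quad\nabla\cdot u=0&\text{in }\Omega:=D\setminus\overline{D_1\cup D_2},\\
u=\psi_i\in\Psi&\text{in }D_i,\ i=1,2,\\
\int_{\partial D_i}\phi\cdot\sigma[u,p]\nu=0&\text{for all }\phi\in\Psi,\ i=1,2,\\
u=\varphi&\text{on }\partial D.
\end{cases}
\end{equation}
Here $\nu$ is the outer normal of $D_i$ or of $D$, the motions $\psi_i$ are unknown, and $\int_{\partial D}\varphi\cdot\nu=0$.

The stress in the gap is in general unbounded as $\ep\to0$. Ammari, Kang, Kim, and Yu \cite{AKKY} described its singularity for two disks, and Kang \cite{K} raised the question of general shapes and higher dimensions. Li and Xu \cite{LX1,LX2} found the gradient rates $\ep^{-1/2}$ for $d=2$ and $(\ep|\ln\ep|)^{-1}$ for $d=3$. For $d\ge4$ they proved the upper bound $\ep^{-3/2}$, together with bounds for second derivatives, and left the lower bounds open. Asymptotics of the stress itself were also studied by Zhao \cite{Z}.

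Derivatives of higher order were treated by Dong, Li, Teng, and Zhang. For $d=2$ they obtained in \cite{DLTZ1} the bound
\begin{equation}\label{old}
|\nabla^{m+1}u|+|\nabla^mp|\le C\sqrt\ep\,(\ep+|x_1|^2)^{-\frac{m+3}2}+C,\qquad m\ge1.
\end{equation}
They proved that a smaller bound is optimal for symmetric domains and data, and asked whether \eqref{old} is optimal in general. For $d=3$ they obtained in \cite{DLTZ2} an analogous bound for inclusions that are rotationally symmetric near the contact point and for $m\le6$. Arbitrary $m$, and lower bounds, required further symmetry. Very recently Li, Li, and Zhang \cite{LLZ} extended \eqref{old} to the planar Navier--Stokes equations, with matching lower bounds for symmetric geometries and small data. They deduce these from Stokes lower bounds in the preprint \cite{DLTZ3}, which we know only through their account.

In this paper we determine the optimal rates in every dimension and for every order, with no symmetry assumption on the inclusions or on the data. The proofs in \cite{DLTZ1,DLTZ2} construct a new corrector for each additional derivative. We use instead a regularity estimate for the Stokes system in a thin layer that is uniform in the thickness. It shows that $p$ is locally close to a smooth approximate solution of the Reynolds equation, to which we apply a maximum principle. The rates then follow from the balance of forces, and their optimality from reciprocity and unique continuation.

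Several ingredients are classical. The Reynolds equation and its explicit solutions in a quadratic gap belong to lubrication theory; see Cox \cite{Cox}, and \cite{BC,HK} for rigorous derivations in integral norms. Decay estimates for the Reynolds operator are used in \cite{DLTZ2}. Measuring the singularity by a functional of the touching configuration follows \cite{LX1,LX2}. The iteration in Section \ref{sec2} is Campanato's comparison method \cite{G}.

We now describe the geometry. Put $n=d-1$, and write $x=(x',x_d)$, $u=(u',u_d)$, $\nabla'=\nabla_{x'}$. Fix an integer $m\ge1$ and $0<\gamma<1$. Let $D_1^0,D_2^0\Subset D$ be domains with $\overline{D_1^0}\cap\overline{D_2^0}=\{0\}$. We assume that $\partial D_1^0$, $\partial D_2^0$, and $\partial D$ are connected and of class $C^{m+1,\gamma}$. Near the origin, $D_1^0=\{x_d>h_1(x')\}$ and $D_2^0=\{x_d<-h_2(x')\}$, where
\begin{equation}\label{geom}
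h_i(0)=0,\quad\nabla h_i(0)=0,\quad B_i:=\nabla^2h_i(0),\quad B:=B_1+B_2\ \text{is positive definite}.
\end{equation}
Let $D_1=D_1^0+\frac\ep2e_d$, $D_2=D_2^0-\frac\ep2e_d$, and $\Omega^0=D\setminus\overline{D_1^0\cup D_2^0}$. For a small fixed $R$ and $r\le2R$, the neck is
\[
\Omega_r=\big\{-\tfrac\ep2-h_2(x')<x_d<\tfrac\ep2+h_1(x'),\ |x'|<r\big\},
\]
with upper and lower walls $\Gamma_r^\pm$. We use the same symbols when $\ep=0$. The sets $\Omega^0$ and $\Omega\setminus\overline{\Omega_r}$ are connected. Put
\[
\rho=\rho(x')=(\ep+|x'|^2)^{1/2},
\]
so that the width of the gap is comparable to $\rho^2$. We normalize $p$ to vanish at a fixed point of $\Omega^0$. The constants $C$ do not depend on $\ep$, and $f\simeq g$ means $C^{-1}g\le f\le Cg$.

\subsection{Upper Bounds of the Higher Derivatives}
Define $M_\ep(x')$ and $\Lambda_\ep\simeq\max M_\ep$ by
\[
\renewcommand{\arraystretch}{1.9}
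\begin{array}{c|ccccc}
&d=2&d=3&d=4&d=5&d\ge6\\\hline
M_\ep&\dfrac{\sqrt\ep}{\rho^3}&\dfrac1{|\ln\ep|\rho^3}+\dfrac1{\rho^2}&\dfrac1{\rho^3}&\dfrac1{|\ln\ep|\rho^4}+\dfrac1{\rho^3}&\dfrac1{\rho^4}\\
\Lambda_\ep&\ep^{-1}&\ep^{-3/2}|\ln\ep|^{-1}&\ep^{-3/2}&\ep^{-2}|\ln\ep|^{-1}&\ep^{-2}
\end{array}
\]

\begin{theorem}\label{thm1}
Let $d\ge2$, $m\ge1$, and let $(u,p)$ solve \eqref{main} with $\|\varphi\|_{C^{2,\gamma}(\partial D)}\le1$. For all small $\ep$, the following estimates hold in $\Omega_R$:
\begin{align*}
\text{\rm(i)}\quad&|\nabla u|\le C\rho M_\ep+C,\qquad|p|\le CM_\ep+C;\\
\text{\rm(ii)}\quad&|\nabla^{k+1}u|+|\nabla^kp|\le C\rho^{-k}M_\ep+C,\qquad1\le k\le m.
\end{align*}
\end{theorem}

\begin{remark}
For $d=2$ this is \eqref{old}, with an independent proof. For $d=3$ it removes both the restriction $m\le6$ and the rotational symmetry in \cite{DLTZ2}. Under that symmetry, the lower order term $\rho^{-2-k}$ in (ii) is replaced in \cite{DLTZ2} by $\rho^{-1-k}$. For general shapes it cannot be improved; see Remark \ref{lowerterms}. For $d=4$ and $d=5$ the gradient bound $\ep^{-3/2}$ of \cite{LX2} improves to $\ep^{-1}$ and $\ep^{-3/2}|\ln\ep|^{-1}$.
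\end{remark}

\subsection{Lower Bounds of the Higher Derivatives}
Every rigid motion has the form
\begin{equation}\label{rigid}
\psi(x)=(a+x_d\,\omega+Kx',\ s-\omega\cdot x'),\qquad a,\omega\in\R^n,\quad s\in\R,\quad K^T=-K.
\end{equation}
We attach to it the quantities
\begin{equation}\label{cl}
c(\psi)=-\frac{6\mu s}{\tr B},\qquad\ell(\psi)=12\mu\big(B+2(\tr B)\mathbb I\big)^{-1}\Big(\omega+\tfrac12(B_1-B_2)a\Big).
\end{equation}
Only the following relative motions $\Psi_*\subset\Psi$ of the inclusions survive at contact:
\[
\begin{array}{c|cccc}
&d=2&d=3&d=4,5&d\ge6\\\hline
\Psi_*&\{0\}&\{a=\omega=0,\ s=0\}&\{s=0\}&\Psi\\
\beta_d&1/2&2&3&4
\end{array}
\]
With $\sigma^*=\sigma[u^*,p^*]$ and the same normalization of the pressure, the limit problem is
\begin{equation}\label{limit}
\begin{cases}
\mu\Delta u^*=\nabla p^*,\quad\nabla\cdot u^*=0\ \text{ in }\Omega^0,\qquad u^*=\varphi\ \text{ on }\partial D,\\
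u^*=\psi_i^*\in\Psi\ \text{ on }\partial D_i^0\setminus\{0\},\qquad\psi^*:=\psi_1^*-\psi_2^*\in\Psi_*,\\
\int_{\partial D}\phi\cdot\sigma^*\nu=0\ \text{ for }\phi\in\Psi,\qquad\int_{\partial D_1^0}\phi\cdot\sigma^*\nu=0\ \text{ for }\phi\in\Psi_*,\\
|x'|^{-1}|\nabla(u^*-\psi_2^*)|+|p^*|=O(|x'|^{-\beta_d})\ \text{ as }x\to0.
\end{cases}
\end{equation}
We shall see that it has exactly one solution in $C^2\times C^1$ on $\overline{\Omega^0}\setminus\{0\}$. Let $\phi_i=x_de_i-x_ie_d$ for $1\le i\le n$. Define the torque $T\in\R^n$ for $d=2,3$, and the normal force $F$ for $d=4,5$, by
\[
T_i=\int_{\partial D_1^0}\phi_i\cdot\sigma^*\nu,\qquad F=\lim_{r\to0}\int_{\partial D_1^0\setminus\Gamma_r^+}e_d\cdot\sigma^*\nu .
\]
The existence of this limit is part of the next theorem. Finally, set
\[
\cP(y')=\frac{c_*+\ell_*\cdot y'}{(1+\frac12y'\cdot By')^2},\qquad
(c_*,\ell_*)=\begin{cases}
\big(0,\ \frac1{\sqrt2\,\pi}B^{3/2}T\big),&d=2,\\[2pt]
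\big(0,\ \frac1{2\pi}\sqrt{\det B}\,BT\big),&d=3,\\[2pt]
\big(-\frac1{2\sqrt2\,\pi^2}\sqrt{\det B}\,F,\ \ell(\psi^*)\big),&d=4,\\[2pt]
\big(-\frac1{4\pi^2}\sqrt{\det B}\,F,\ 0\big),&d=5,\\[2pt]
\big(c(\psi^*),\ 0\big),&d\ge6.
\end{cases}
\]

\begin{theorem}\label{thm2}
Let $\varphi\in C^{2,\gamma}(\partial D;\R^d)$ be fixed. As $\ep\to0$, uniformly in $\Omega_R$,
\begin{align}
\nabla'^kp(x)&=\Lambda_\ep\ep^{-k/2}\big((\nabla^k\cP)(x'/\sqrt\ep)+o(1)\big),&&0\le k\le m,\label{asp}\\
\mu\nabla'^{k-1}\partial_d^2u'(x)&=\Lambda_\ep\ep^{-k/2}\big((\nabla^k\cP)(x'/\sqrt\ep)+o(1)\big),&&1\le k\le m.\label{asu}
\end{align}
\end{theorem}

\begin{theorem}\label{thm3}
Let $\|\cdot\|$ denote the norm of $L^\infty(\Omega_R)$.

{\rm(i)} If $\cP\not\equiv0$, then for small $\ep$ we have $\|\nabla u\|\simeq\sqrt\ep\,\Lambda_\ep$ and
\begin{equation}\label{rates}
\begin{aligned}
\|\nabla^kp\|\simeq\|\nabla^k\sigma[u,p]\|&\simeq\Lambda_\ep\ep^{-k/2},&&0\le k\le m,\\
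\|\nabla^{k+1}u\|&\simeq\Lambda_\ep\ep^{-k/2},&&1\le k\le m,
\end{aligned}
\end{equation}
with constants depending on $\varphi$. If $\cP\equiv0$, all norms in \eqref{rates} are $o(\Lambda_\ep\ep^{-k/2})$.

{\rm(ii)} For every geometry as above, $\varphi\mapsto(c_*,\ell_*)$ is a nonzero continuous linear map on the flux-free data in $C^{2,\gamma}(\partial D;\R^d)$. Thus $\cP\not\equiv0$ for an open dense set of data. For $d=2,3$, the map $\varphi\mapsto T$ is onto $\R^{d-1}$.
\end{theorem}

\begin{remark}
This answers the optimality questions of \cite{DLTZ1,DLTZ2}. It was conjectured there that the asymmetry $h_1\ne h_2$ could create additional singularities. For $d=2,3$, Theorem \ref{thm3} shows that the strongest singularity is governed by $T$ alone. It occurs for generic data even between two equal balls, and in every geometry it is absent on a subspace of data of codimension $d-1$. If the configuration is centrally symmetric and $\varphi$ is odd, the torques on the two inclusions are equal and add up to zero. Then $T=0$, in agreement with the smaller rates in \cite{DLTZ1,DLTZ2}. We do not determine the next term of the expansion when $\cP\equiv0$.
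\end{remark}

Section \ref{sec2} contains the local estimates in thin layers. In Section \ref{sec3} we estimate the flow in the whole neck for a given relative motion of the inclusions. The theorems are proved in Section \ref{sec4}.

\section{Preliminary results}\label{sec2}

We use two classical facts on a bounded Lipschitz domain $\mathcal O$. The first is Ne\v cas' inequality \cite[Chapter IV]{BF}. If $\bar q$ is the mean of $q\in L^2(\mathcal O)$, then
\begin{equation}\label{necas}
\|q-\bar q\|_{L^2}\le C\|\nabla q\|_{H^{-1}},\qquad\|q\|_{L^2}\le C\big(\|q\|_{H^{-1}}+\|\nabla q\|_{H^{-1}}\big).
\end{equation}
The second is the local Schauder estimate \cite{ADN}, \cite[Chapter IV]{Galdi}. Let $\Gamma\ne\emptyset$ be an open $C^{m+1,\gamma}$ portion of $\partial\mathcal O$, and let $\mathcal O'\subset\mathcal O$ have positive distance from $\partial\mathcal O\setminus\Gamma$. Then a weak solution $(w,q)$ of the homogeneous Stokes system satisfies
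\begin{equation}\label{schauder}
\|w\|_{C^{m+1,\gamma}(\mathcal O')}+\|q-\bar q\|_{C^{m,\gamma}(\mathcal O')}\le C\big(\|\nabla w\|_{L^2(\mathcal O)}+\|w\|_{C^{m+1,\gamma}(\Gamma)}\big).
\end{equation}

We also need divergence-free cutoffs. If $\phi$ is divergence free and homogeneous of degree $j\in\{0,1\}$, then the antisymmetric matrix
\begin{equation}\label{pot}
Y_{ik}=\frac{\phi_ix_k-\phi_kx_i}{d+j-1}\qquad\text{satisfies}\qquad(\nabla\cdot Y)_i:=\sum_k\partial_kY_{ik}=\phi_i.
\end{equation}
For any function $\chi$, the field $\nabla\cdot(\chi Y)$ is divergence free, and it equals $\phi$ wherever $\chi\equiv1$. We fix a smooth $\chi_0(t)$ that equals $0$ for $t\le\frac13$ and $1$ for $t\ge\frac23$.

The following observation lets us work with horizontal derivatives only.

\begin{lemma}\label{normal}
A solution of the homogeneous Stokes system satisfies, pointwise and for $k\ge1$,
\[
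|\nabla^{k+1}u|+|\nabla^kp|\le C\big(|\nabla'^k\nabla u|+|\nabla'^kp|\big).
\]
\end{lemma}

\begin{proof}
We have $\partial_d\nabla'u=\nabla'\partial_du$ and
\begin{equation}\label{ck}
\mu\partial_d^2u'=\nabla'p-\mu\Delta'u',\quad\partial_d^2u_d=-\nabla'\cdot\partial_du',\quad\partial_dp=\mu(\Delta'u_d-\nabla'\cdot\partial_du').
\end{equation}
Hence $\partial_d(\nabla u,p)$ is a linear combination of the entries of $\nabla'(\nabla u,p)$ with constant coefficients. Apply this repeatedly.
\end{proof}

\subsection{Thin layers with smooth walls}
For $0<\tau\le1$, put $\nabla_\tau=(\tau\nabla',\partial_d)$, $\Delta_\tau=\tau^2\Delta'+\partial_d^2$, and $\cG U=(\nabla_\tau U',\tau\nabla_\tau U_d)$. Consider
\begin{equation}\label{thin}
\Delta_\tau U'=\nabla'P,\qquad\tau^2\Delta_\tau U_d=\partial_dP,\qquad\nabla\cdot U=0
\end{equation}
in $G_r=\{|y'|<r,\ H^-(y')<y_d<H^+(y')\}$, where $H^\pm\in C^2$ and $J:=H^+-H^-\ge\kappa>0$. The weak form is $\int\cG U\cdot\cG\Phi=\int P\,\nabla\cdot\Phi$.

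The substitution $y_d=H^-+tJ$ maps $Q_r=\{|y'|<r,\ 0<t<1\}$ onto $G_r$. With $b=\nabla H^-+t\nabla J$, the Piola transform of a field $V$ on $Q_r$ is
\[
\cT V=\big(V'/J,\ V_d+b\cdot V'/J\big),\qquad\nabla\cdot(\cT V)=J^{-1}\nabla\cdot V.
\]
Let $\cD V=(V',\tau V_d,\cG V)$, where $\partial_t$ takes the place of $\partial_d$. By the chain rule, $\cG(\cT V)=L\,\cD V$, where the matrix $L$ is a polynomial in $t$, $\tau$, $1/J$, $\nabla H^\pm$, and $\nabla^2H^\pm$. The inverse transform is $V=(JU',U_d-b\cdot U')$, so $|\cD V|\le C(|U'|+\tau|U_d|+|\cG U|)$ for $U=\cT V$. By Poincar\'e's inequality on vertical segments, if $V=0$ at $t=0,1$, then
\begin{equation}\label{coerc}
\int_0^1|\cD V|^2\,dt\simeq\int_0^1|L\,\cD V|^2\,dt\qquad\text{for a.e. }y',\text{ uniformly in }\tau.
\end{equation}
Suppose that $U=U_0$ on the two walls, where $U_0$ is smooth and divergence free, and write $U-U_0=\cT V$. With $A=JL^TL$ and $f=JL^T\cG U_0$, system \eqref{thin} becomes
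\begin{equation}\label{weak}
\int_{Q_r}(A\cD V+f)\cdot\cD\Phi=\int_{Q_r}P\,\nabla\cdot\Phi\quad\text{for }\Phi\in H_0^1(Q_r),\qquad\nabla\cdot V=0.
\end{equation}

\begin{lemma}\label{smooth}
Let $H^\pm$ be smooth, let $0<r_1<r\le1$, and let $(U,P)$ be a weak solution of \eqref{thin} in $G_r$ with $U=U_0$ on the walls. For each $k$ there is $k'$ such that
\[
\|U\|_{C^k(G_{r_1})}+\|\nabla P\|_{C^k(G_{r_1})}\le CN,\qquad N:=\|\cG U\|_{L^2(G_r)}+\|U_0\|_{C^{k'}(G_r)}.
\]
The constant depends on $k,d,r,r_1,\kappa$, and $\|H^\pm\|_{C^{k'}}$, but not on $\tau$.
\end{lemma}

\begin{proof}
For fixed $\tau$ the solution is smooth up to the walls, so only the uniformity has to be proved.

{\bf Step 1. Horizontal derivatives.} Let $i\le n$ and $Z=\partial_iV$. The pair $(Z,\partial_iP)$ satisfies \eqref{weak} with $f$ replaced by $f_1=\partial_if+(\partial_iA)\cD V$. Test this equation with $\zeta^2Z$, where $\zeta(y')$ is a cutoff. Put $g=\nabla'(\zeta^2)\cdot Z'$. The pressure term is evaluated by the undifferentiated equation:
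\[
\int\partial_iP\,g=-\int P\,\nabla\cdot(ge_i)=-\int(A\cD V+f)\cdot\cD(ge_i).
\]
Since $\tau|Z'|+\tau^2|Z_d|\le C|\cD V|$, we have
\[
|\cD(ge_i)|\le C\big(\zeta|\cD Z|+|\cD V|\big),\qquad|\cD(\zeta^2Z)-\zeta^2\cD Z|\le C\zeta|\cD V|.
\]
By \eqref{coerc} and Young's inequality,
\[
\|\zeta\,\cD\partial_iV\|_{L^2}\le C\big(\|\cD V\|_{L^2}+\|f\|_{L^2}+\|\partial_if\|_{L^2}\big).
\]
We apply this estimate in turn to the differentiated systems, on shrinking cylinders. At each stage the right-hand side contains only derivatives of $\cD V$ of lower order. Thus $\|\cD\partial_{y'}^\alpha V\|_{L^2(Q_{r_1})}\le CN$ for $\alpha$ up to any given order.

Because $\|\cD\Phi\|_{L^2}\le C\|\Phi\|_{H^1}$, equation \eqref{weak} now bounds $\nabla\partial_{y'}^\alpha P$ in $H^{-1}(Q_{r_1})$. After subtracting a constant from $P$, \eqref{necas} bounds $\partial_{y'}^\alpha P$ in $L^2$. The identity $\partial_tV_d=-\nabla'\cdot V'$ bounds $\partial_{y'}^\alpha\partial_tV_d$ and $\partial_{y'}^\alpha V_d$, now without a factor $\tau$. Let $X_i=\partial_{y_i}+b_i\partial_d$ denote differentiation in $y_i$ at fixed $t$. We have shown that
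\begin{equation}\label{tang}
X^\alpha U,\quad X^\alpha\partial_dU,\quad X^\alpha P\qquad\text{are bounded by $CN$ in }L^2(G_{r_1}).
\end{equation}

{\bf Step 2. Vertical derivatives.} Insert $\partial_{y_i}=X_i-b_i\partial_d$ in the first two equations of \eqref{thin} and in $\partial_d\nabla\cdot U=0$. With $\lambda=1+\tau^2|b|^2$, this gives
\[
\lambda\partial_d^2U'+b\,\partial_dP=R_1,\qquad\partial_dP-\tau^2\lambda\partial_d^2U_d=R_2,\qquad\partial_d^2U_d-b\cdot\partial_d^2U'=R_3.
\]
Here the $R_j$ are linear combinations of the quantities in \eqref{tang} with $|\alpha|\le2$, whose coefficients are smooth uniformly in $\tau$. Elimination yields
\[
\lambda\partial_dP=R_2+\tau^2\lambda R_3+\tau^2b\cdot R_1.
\]
Since $\lambda\ge1$, both $\partial_dP$ and $\partial_d^2U$ are combinations of the same kind. Induction on the number of vertical derivatives bounds all derivatives of $U$ and $P$ in $L^2(G_{r_1})$. Sobolev's embedding completes the proof.
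\end{proof}

\subsection{The local lubrication approximation}
In the rest of this section and in Section \ref{sec3}, $R$ is small, $\ep\le R^2$, and $(u,p)$ is a weak solution of
\begin{equation}\label{neck}
\mu\Delta u=\nabla p,\quad\nabla\cdot u=0\ \text{ in }\Omega_{2R},\qquad u=\psi\ \text{ on }\Gamma_{2R}^+,\qquad u=0\ \text{ on }\Gamma_{2R}^-,
\end{equation}
with $\psi$ given by \eqref{rigid}. The constants in Propositions \ref{local} and \ref{global} do not depend on $R$. Set
\begin{gather*}
\delta_0=\ep+\tfrac12x'\cdot Bx',\qquad\bar h=\tfrac14x'\cdot(B_1-B_2)x',\qquad\cL=\nabla'\cdot(\delta_0^3\nabla'),\\
g_\psi=s-\omega\cdot x'+\tfrac12(a+Kx')\cdot(B_2-B_1)x',\qquad\cM_\psi=\frac{|s|}{\rho^4}+\frac{|a|+|\omega|}{\rho^3}+\frac{|K|}{\rho^2}.
\end{gather*}
For a function $\Pi(x')$, we measure the deviation of $\nabla u$ from a Couette--Poiseuille flow by
\[
\mathcal R[\Pi]=\Big|\partial_du'-\frac{a+Kx'}{\delta_0}-\frac{x_d-\bar h}\mu\nabla\Pi\Big|+|\nabla'u|+|\partial_du_d|.
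\]
Let $\Omega_r(z')=\{x\in\Omega_{2R}:|x'-z'|<r\}$.

\begin{prop}\label{local}
Let $|z'|\le R$ and $\tau=\rho(z')$. Suppose that
\[
\tau^{-1}\sup_{\Omega_{\tau/2}(z')}|\nabla u|+\cM_\psi(z')\le M.
\]
Then there is a smooth function $\Pi(x')$ such that, in $\Omega_{\tau/4}(z')$,
\begin{gather}
\tau^{k+1}|\nabla^{k+1}\Pi|\le C_kM,\qquad\tau^k\big|\nabla^k(\cL\Pi-12\mu g_\psi)\big|\le C_k\tau^{4+\gamma}M\quad(k\ge0),\label{loc1}\\
\sum_{k=0}^m\tau^k|\nabla'^k(p-\Pi)|+\sum_{k=1}^m\tau^k|\nabla'^k\nabla u|+\tau^{-1}\mathcal R[\Pi]\le C\tau^{\gamma/2}M.\label{loc2}
\end{gather}
\end{prop}

\begin{proof}
By linearity we may take $M=\tau^{-3}$. Put
\[
x=(z'+\tau y',\tau^2y_d),\qquad U=(u',u_d/\tau),\qquad P=\tau^3p/\mu.
\]
Then $(U,P)$ solves \eqref{thin} in $G_{1/2}$, with $J\simeq1$ and $|\cG U|=\tau^2|\nabla u|\le1$. The motion $\psi$ becomes the affine divergence-free field $\hat\psi=(\psi',\psi_d/\tau)$, whose coefficients are bounded. By \eqref{geom}, the walls $H^\pm$ are bounded in $C^{m+1,\gamma}$, and
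\[
[\nabla^{m+1}H^\pm]_{C^\gamma}\le C\eta,\qquad\eta:=\tau^{m-1+\gamma}.
\]

{\bf Step 1. Comparison with polynomial walls.} Let $\tilde H^\pm$ be the Taylor polynomial of $H^\pm$ of degree $m+1$ at $0$, shifted by $\pm C\eta$ so that $G_{1/2}\subset\tilde G_{1/2}$. A tilde marks the objects associated with $\tilde H^\pm$. We have
\begin{equation}\label{close}
\|H^\pm-\tilde H^\pm\|_{C^{m+1,\gamma}}\le C\eta.
\end{equation}
Take a potential $Y$ of $\hat\psi$ from \eqref{pot}, and set $U_0=\nabla\cdot\big(\chi_0((y_d-\tilde H^-)/\tilde J)\,Y\big)$. This field is bounded in every $C^k$. It equals $\hat\psi$ on both upper walls and vanishes on both lower walls.

Write $U-U_0=\cT V$, so that \eqref{weak} holds and $\|\cD V\|_{L^2(Q_{1/2})}\le C$. By the Lax--Milgram lemma, there is a solution $(\tilde V,\tilde P)$ of \eqref{weak} with coefficients $\tilde A,\tilde f$ such that $W:=V-\tilde V\in H_0^1(Q_{1/2})$. For divergence-free $\Phi\in H_0^1(Q_{1/2})$,
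\begin{equation}\label{Weq}
\int\tilde A\cD W\cdot\cD\Phi=\int\big((\tilde A-A)(\cD W+\cD\tilde V)+\tilde f-f\big)\cdot\cD\Phi.
\end{equation}
Since $m+1\ge2$, \eqref{close} gives $|A-\tilde A|+|f-\tilde f|\le C\eta$. Taking $\Phi=W$, we get $\|\cD W\|_{L^2(Q_{1/2})}\le C\eta$. The field $\tilde U=U_0+\tilde\cT\tilde V$ solves \eqref{thin} in $\tilde G_{1/2}$, so by Lemma \ref{smooth}
\begin{equation}\label{tildeU}
\|\tilde U\|_{C^k(\tilde G_{1/3})}+\|\nabla\tilde P\|_{C^k(\tilde G_{1/3})}+\|\tilde V\|_{C^k(Q_{1/3})}\le C_k\qquad\text{for all }k.
\end{equation}

{\bf Step 2. Localization of the error.} Fix $|y_0'|\le\frac14$ and $\tau\le r\le\frac1{12}$. Let $Q^r=Q_r+(y_0',0)$ and $\mathcal I(r)=\int_{Q^r}|\cD W|^2$. Let $Z\in W+H_0^1(Q^r)$ solve \eqref{weak} in $Q^r$ with the coefficient $\tilde A$ and $f=0$. Testing \eqref{Weq} with $W-Z$ and using \eqref{tildeU}, we obtain
\[
\int_{Q^r}|\cD(W-Z)|^2\le C\eta^2\big(\mathcal I(r)+r^n\big).
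\]
If $(U,P)$ solves \eqref{thin}, then $(U',rU_d,P/r)$, evaluated at $(y_0'+ry',y_d)$, solves \eqref{thin} with $\tau/r\le1$ in place of $\tau$. This scaling preserves $\cG U$. Lemma \ref{smooth}, applied to the rescaled $\tilde\cT Z$, and \eqref{coerc} therefore give $\int_{Q^{\lambda r}}|\cD Z|^2\le C\lambda^n\int_{Q^r}|\cD Z|^2$ for $\lambda\le\frac12$. Consequently,
\[
\mathcal I(\lambda r)\le C_1(\lambda^n+\eta^2)\mathcal I(r)+C\eta^2r^n.
\]
Fix $\lambda$ with $2C_1\lambda^\gamma\le1$, and take $R$ so small that $\eta^2\le\lambda^n$. Then $\mathcal I(\lambda r)\le\lambda^{n-\gamma}\mathcal I(r)+C\eta^2r^n$. Iterating from $r=\frac1{12}$, we find
\begin{equation}\label{morrey}
\tau^{-n}\mathcal I(\tau)\le C\eta^2\tau^{-\gamma}.
\end{equation}

{\bf Step 3. Pointwise estimates of the error.} Let $(\tilde u,\tilde p)$ be $(\tilde U,\tilde P)$ in the original variables. Then $w=u-\tilde u$ and $q=p-\tilde p$ solve the Stokes system in $\Omega_{\tau/2}(z')$. In $G_{1/3}$ we have
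\[
U-\tilde U=\cT W+(\cT\tilde V-\tilde\cT\tilde V),
\]
and the last term is $O(\eta)$ in $C^1$ by \eqref{close} and \eqref{tildeU}. By \eqref{morrey}, the mean of $|\tau^2\nabla w|^2$ over $\Omega_{\tau^2}(x_0')$ is at most $C\eta^2\tau^{-\gamma}$, where $x_0'=z'+\tau y_0'$. On the upper wall,
\[
(U-\tilde U)(y',H^+)=(\hat\psi-\tilde U)(y',H^+)-(\hat\psi-\tilde U)(y',\tilde H^+).
\]
This is $O(\eta)$ in $C^{m+1,\gamma}$, again by \eqref{close} and \eqref{tildeU}. The lower wall is treated in the same way.

Dilation by $\tau^{-2}$ turns $\Omega_{\tau^2}(x_0')$ into a domain of unit size with uniformly $C^{m+1,\gamma}$ walls. Hence \eqref{schauder} gives, in $\Omega_{\tau/4}(z')$,
\[
\tau^2|\nabla w|+\sum_{k=1}^m\tau^{2k+2}\big(|\nabla^{k+1}w|+|\nabla^kq|\big)\le C\tau^{m-1+\gamma/2}.
\]
Choose the free constant in $\tilde p$ so that $q$ vanishes at one point of this set. Then $|q|\le C\tau\sup|\nabla q|$ there. Since $1\le k\le m$ and $M=\tau^{-3}$, we conclude that
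\begin{equation}\label{wq}
\tau^{-1}|\nabla w|+|q|+\sum_{k=1}^m\tau^k\big(|\nabla^{k+1}w|+|\nabla^kq|\big)\le C\tau^{\gamma/2}M.
\end{equation}

{\bf Step 4. The Reynolds equation.} In this step the $O$-terms are understood in every $C^k$ norm in the variable $y$. Let $\hat\Pi(y')=\tilde P(y',\tilde H^-(y'))$ and $\hat a=a+Kx'$. From \eqref{thin} and \eqref{tildeU},
\[
\partial_d\tilde P=O(\tau^2),\qquad\tilde P=\hat\Pi+O(\tau^2),\qquad\partial_d^2\tilde U'=\nabla\hat\Pi+O(\tau^2).
\]
Since $\hat\psi'=\hat a+O(\tau^2)$, two integrations in $y_d$ give
\begin{equation}\label{pois}
\tilde U'=\frac{y_d-\tilde H^-}{\tilde J}\,\hat a-\frac12(\tilde H^+-y_d)(y_d-\tilde H^-)\nabla\hat\Pi+O(\tau^2).
\end{equation}
The flux $\int\tilde U'\,dy_d$ is thus $\frac12\tilde J\hat a-\frac1{12}\tilde J^3\nabla\hat\Pi+O(\tau^2)$. By incompressibility, its divergence equals $\hat\psi'\cdot\nabla\tilde H^+-\hat\psi_d$, evaluated on the upper wall. As $\nabla'\cdot\hat a=0$,
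\begin{equation}\label{rey}
\tfrac1{12}\nabla\cdot(\tilde J^3\nabla\hat\Pi)=\hat\psi_d-\tfrac12\hat a\cdot\nabla(\tilde H^++\tilde H^-)+O(\tau^2).
\end{equation}
Let $H_0^\pm$ be the rescaled walls obtained by replacing $h_i$ with $\frac12x'\cdot B_ix'$. The polynomials $\tilde H^\pm-H_0^\pm$ have degree at most $m+1$ and are bounded by $C\tau^\gamma$. So they are $O(\tau^\gamma)$ in every $C^k$, and we may replace $\tilde H^\pm$ by $H_0^\pm$ in \eqref{pois} and \eqref{rey} with an error $O(\tau^\gamma)$.

Put $\Pi(x')=\mu\tau^{-3}\hat\Pi(y')$. Then \eqref{tildeU} and \eqref{rey} become \eqref{loc1}. Moreover, \eqref{tildeU} gives
\[
|\nabla'\tilde u|+|\partial_d\tilde u_d|\le C\tau^2M,\qquad|\nabla'^k\nabla\tilde u|\le C\tau^{1-k}M,
\]
and we have $|\nabla'^k(\tilde p-\Pi)|\le C\tau^{2-k}M$. These bounds, the $y_d$-derivative of \eqref{pois}, and \eqref{wq} prove \eqref{loc2}.
\end{proof}

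\section{Estimates in the neck region}\label{sec3}

\subsection{For all dimensions}
We first solve the Reynolds equation in the quadratic gap. For any function $f(x')$,
\[
\cL(f\delta_0^{-2})=\delta_0\Delta f-\nabla\delta_0\cdot\nabla f-2f\tr B.
\]
With $c$ and $\ell$ from \eqref{cl}, it follows that
\begin{equation}\label{Ppsi}
P_\psi=\frac1{\delta_0^2}\Big(c(\psi)+\ell(\psi)\cdot x'+x'\cdot Sx'+\ep\frac{\tr S}{\tr B}\Big)\qquad\text{solves}\qquad\cL P_\psi=12\mu g_\psi,
\end{equation}
provided that the symmetric matrix $S$ satisfies
\begin{equation}\label{S}
x'\cdot\big((\tr S)B-SB-BS-2(\tr B)S\big)x'=6\mu\,Kx'\cdot(B_2-B_1)x'.
\end{equation}
There is exactly one such $S$, and $|S|\le C|K|$. Indeed, take $B=\operatorname{diag}(b_i)$. A solution of the homogeneous equation is diagonal, with $S_{ii}=b_i\tr S/(2b_i+2\tr B)$. Summing gives $|\tr S|\le\frac12|\tr S|$, so $S=0$. Note that $|\nabla^kP_\psi|\le C_k\rho^{-k}\cM_\psi$.

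\begin{prop}\label{global}
Let $\theta=\gamma/6$ and let $R$ be sufficiently small. Let $(u,p)$ solve \eqref{neck}, and let $E>0$ be such that
\begin{equation}\label{E}
\rho^{-1}|\nabla u|+|p|+\cM_\psi\le E\rho^{-1/2}\qquad\text{in }\Omega_{2R}\setminus\Omega_{R/2}.
\end{equation}
Put $\cM=\cM_\psi+E\rho^{-1/2}$ and $\cE=\rho^\theta\cM_\psi+E\rho^{-1/2}$. Then, in $\Omega_R$,
\begin{gather}
\sum_{k=0}^m\rho^k|\nabla'^k(p-P_\psi)|+\sum_{k=1}^m\rho^k|\nabla'^k\nabla u|+\rho^{-1}\mathcal R[P_\psi]\le C\cE,\label{glob1}\\
\rho^{-1}|\nabla u|+|p|+\sum_{k=1}^m\rho^k\big(|\nabla^{k+1}u|+|\nabla^kp|\big)\le C\cM.\label{glob2}
\end{gather}
\end{prop}

\begin{proof}
The number $\Theta=1+\sup_{\Omega_{2R}}|\nabla u|/(\rho\cM)$ is finite because $\ep>0$. Proposition \ref{local} applies at every $|z'|\le R$ with $M=C\Theta\cM(z')$. We will prove \eqref{glob1} with an error that depends on $\Theta$, and then absorb $\Theta$.

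{\bf Step 1. A barrier.} For $0<\beta\le4$,
\[
\cL\delta_0^{-\beta/2}=-\tfrac\beta2\delta_0^{1-\beta/2}\Big(\delta_0\tr B+\big(2-\tfrac\beta2\big)|\nabla\delta_0|^2\Big)\le-\tfrac\beta2(\tr B)\,\delta_0^{2-\beta/2}.
\]
Let $\cW$ be obtained from $\Theta\rho^\theta\cM+E\rho^{-1/2}$ by replacing $\rho$ with $\sqrt{\delta_0}$. It is a nonnegative combination of five such powers, since $\theta<\frac12$. Hence
\begin{equation}\label{barrier}
\cW\simeq\Theta\rho^\theta\cM+E\rho^{-1/2},\qquad\cL\cW\le-C^{-1}\rho^4\cW,\qquad|\nabla^k\cW|\le C_k\rho^{-k}\cW.
\end{equation}

{\bf Step 2. The maximum principle.} We claim that
\[
\lambda:=\max_{\overline{\Omega_R}}\frac{|p-P_\psi|}\cW\le C.
\]
Let the maximum be attained at $z$. If $|z'|\ge R/2$, the claim follows from \eqref{E}. Suppose that $|z'|<R/2$ and, changing signs if necessary, that $p-P_\psi=\lambda\cW$ at $z$. Take $\tau$ and $\Pi$ from Proposition \ref{local}, and put
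\[
f=\Pi-P_\psi-\lambda\cW,\qquad\cW_0=\cW(z').
\]
We have $M\le C\tau^{-\theta}\cW_0$ and $|p-\Pi|\le C\tau^{3\theta}M$. Therefore, for $|x'-z'|<\tau/4$,
\[
f(x')\le f(z')+C\tau^{2\theta}\cW_0,\qquad\tau^2|\nabla^2f|+\tau^3|\nabla^3f|\le C(\tau^{-\theta}+\lambda)\cW_0.
\]
Taylor's formula at the points $z'\pm\tau^{1+\theta}e_i$ gives
\[
\pm\tau^{1+\theta}\partial_if(z')+\tfrac12\tau^{2+2\theta}\partial_i^2f(z')\le C\tau^{2\theta}(1+\lambda\tau^\theta)\cW_0.
\]
Adding the two inequalities bounds $\partial_i^2f(z')$ from above. Using them separately, with the bound for $|\nabla^2f|$, controls $|\partial_if(z')|$. The result is
\[
\tau^2\Delta f(z')\le C(1+\lambda\tau^\theta)\cW_0,\qquad\tau|\nabla f(z')|\le C(1+\lambda\tau^\theta)\cW_0.
\]
Since $\cL f=\delta_0^3\Delta f+3\delta_0^2\nabla\delta_0\cdot\nabla f$, we get $\cL f(z')\le C\tau^4(1+\lambda\tau^\theta)\cW_0$. On the other hand, \eqref{loc1}, \eqref{Ppsi}, and \eqref{barrier} imply
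\[
\cL f(z')\ge(C^{-1}\lambda-C)\tau^4\cW_0.
\]
As $\tau\le2R$, the claim follows for small $R$.

{\bf Step 3. Conclusion.} Let $|z'|\le R$ be arbitrary, with the corresponding $\tau$ and $\Pi$. By Step 2, \eqref{E}, and \eqref{loc2}, we have $|\Pi-P_\psi|\le C\cW(z')$ for $|x'-z'|<\tau/4$. In the variable $(x'-z')/\tau$, the operator $\tau^{-4}\cL$ is uniformly elliptic with uniformly smooth coefficients. Interior estimates and \eqref{loc1} thus give
\[
\tau^k|\nabla^k(\Pi-P_\psi)(z')|\le C_k\cW(z').
\]
Together with \eqref{loc2}, this proves \eqref{glob1} with $\cW$ in place of $\cE$. In particular, the bound for $\mathcal R[P_\psi]$ shows that
\[
\rho^{-1}|\nabla u|\le C\cM_\psi+C\cW\le C(1+R^\theta\Theta)\cM\qquad\text{in }\Omega_R.
\]
In view of \eqref{E}, $\Theta\le C+CR^\theta\Theta$. Hence $\Theta\le C$ for small $R$, and $\cW\le C\cE$. This proves \eqref{glob1}. Estimate \eqref{glob2} follows from it and Lemma \ref{normal}.
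\end{proof}

From now on $R$ is fixed so that Propositions \ref{local} and \ref{global} hold.

\subsection{The case $d=2$}
The term $E\rho^{-1/2}$ accounts for flow driven through the neck from outside. In the plane, conservation of flux lets us improve it.

\begin{prop}\label{plane}
In Proposition \ref{global}, let $d=2$, $E\le C$, $|a|+|\omega|\le C\sqrt\ep$, and $|s|\le C\ep$. Then, in $\Omega_R$,
\[
\rho^{-1}|\nabla u|+\sum_{k=1}^m\rho^k\big(|\nabla^{k+1}u|+|\nabla^kp|\big)\le C\mathcal N,\qquad\mathcal N:=\sqrt\ep\,\rho^{-3}+\rho^m.
\]
\end{prop}

\begin{proof}
Here $\cM_\psi\le C\sqrt\ep\rho^{-3}$. Let $j(x_1)=\int u_1\,dx_2$ be the flux across the gap. By \eqref{glob2}, $|j(0)|\le C\ep^{3/2}$. Also $j'=u_1h_1'-u_2$, evaluated on $\Gamma^+_R$, so $|j'|\le C\sqrt\ep\rho$. Thus $|j|\le C\sqrt\ep\rho^2$.

Let $\Theta=1+\sup_{\Omega_{2R}}|\nabla u|/(\rho\mathcal N)$, and apply Proposition \ref{local} at $z_1$ with $M=C\Theta\mathcal N(z_1)$. Put $\delta=\ep+h_1+h_2$. Integrating by parts and using \eqref{loc2}, we have at $z_1$
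\[
j=\frac\delta2u_1\big|_{\Gamma^+_R}-\int\Big(x_2-\frac{h_1-h_2}2\Big)\partial_2u_1\,dx_2
=O(\sqrt\ep\,\tau^2)-\frac{\delta^3}{12\mu}\Pi'+O(\tau^{5+\gamma/2}M).
\]
Hence $\tau|\Pi'(z_1)|\le C\sqrt\ep\tau^{-3}+C\tau^{\gamma/2}M$, and \eqref{loc2} yields
\[
\rho^{-1}|\nabla u|\le C(1+\rho^{\gamma/2}\Theta)\mathcal N\qquad\text{in }\Omega_R.
\]
Where $\rho$ is below a small fixed number, the factor in front of $\Theta$ is at most $\frac12$. Elsewhere $|\nabla u|\le C\rho\mathcal N$ by \eqref{glob2} and \eqref{E}. Therefore $\Theta\le C$. The higher derivatives are now bounded by \eqref{loc1}, \eqref{loc2}, and Lemma \ref{normal}.
\end{proof}

\section{Proofs of the main theorems}\label{sec4}

Let $\mathcal V$ be the space of divergence-free fields in $H_0^1(D;\R^d)$ that are rigid in $D_1$ and in $D_2$. The solution of \eqref{main} satisfies
\begin{equation}\label{var}
\int_De(u):e(w)=0\qquad\text{for all }w\in\mathcal V.
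\end{equation}
We assume $\|\varphi\|_{C^{2,\gamma}}\le1$. Comparison with a divergence-free extension of $\varphi$ supported near $\partial D$, and Korn's inequality, give $\|u\|_{H^1(D)}\le C$. In particular, $\psi_1$ and $\psi_2$ are bounded. For each $r>0$, \eqref{necas} and \eqref{schauder} then give
\begin{equation}\label{outer}
\|u\|_{C^{2,\gamma}(\Omega\setminus\Omega_r)}+\|p\|_{C^{1,\gamma}(\Omega\setminus\Omega_r)}\le C_r.
\end{equation}
They also bound all derivatives in Theorem \ref{thm1} on $\Omega_R\setminus\Omega_r$, so there was no loss in decreasing $R$. Proposition \ref{global} applies to $(u-\psi_2,p)$, which has the same stress as $(u,p)$, with
\[
\psi=\psi_1-\psi_2,\qquad E\le C.
\]
We write $\psi$ as in \eqref{rigid}, and put $c=c(\psi)$, $\ell=\ell(\psi)$, and $\xi=|a|+|\omega|$. Then $|c|\simeq|s|$ and $\xi\simeq|a|+|\ell|$. We shall use the integrals
\[
I_\beta:=\int_{|x'|<R}\rho^{-\beta}dx'\simeq\begin{cases}\ep^{(n-\beta)/2},&\beta>n,\\|\ln\ep|,&\beta=n,\\1,&\beta<n.\end{cases}
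\]

\subsection{Upper bounds for the higher derivatives}
Let $P=(c+\ell\cdot x')\delta_0^{-2}$. We count the terms containing $K$ as errors and set
\[
\cE_1=|s|\rho^{\theta-4}+\xi\rho^{\theta-3}+\rho^{-\beta_0},\qquad\beta_0=\tfrac12\ \text{ if }d=2,\quad\beta_0=2\ \text{ if }d\ge3.
\]
Since $K=0$ for $d=2$, we have $\cE+|K|\rho^{-2}\le C\cE_1$. Thus \eqref{glob1} gives
\begin{equation}\label{err}
\sum_{k=0}^m\rho^k|\nabla'^k(p-P)|+\sum_{k=1}^m\rho^k|\nabla'^k\nabla u|\le C\cE_1.
\end{equation}
On $\Gamma_R^+$ we have $\nu\,dS=(\nabla h_1,-1)\,dx'$, $\nabla h_1=B_1x'+O(\rho^{1+\gamma})$, and $x_d-\bar h=\frac12\delta_0+O(\rho^{2+\gamma})$. By \eqref{glob1}, the traction there is
\begin{equation}\label{traction}
\begin{aligned}
(\sigma\nu)_d\,dS&=\big(P+O(\cE_1)\big)\,dx',\\
(\sigma\nu)'\,dS&=\Big(-PB_1x'-\frac{\mu a}{\delta_0}-\frac{\delta_0}2\nabla P+O(\rho\cE_1)\Big)\,dx'.
\end{aligned}
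\end{equation}
For $0<r\le R$ and $\phi\in\Psi$, the equilibrium of $D_1$ reads
\[
F_r(\phi):=\int_{\partial D_1\setminus\Gamma_r^+}\phi\cdot\sigma\nu=-\int_{\Gamma_r^+}\phi\cdot\sigma\nu .
\]
We insert \eqref{traction} and note that odd terms integrate to zero. For $i\le n$, with all integrals taken over $|x'|<r$, we obtain
\begin{align}
F_r(e_d)&=-c\int\delta_0^{-2}+O\Big(\int\cE_1\Big),\label{N}\\
F_r(\phi_i)&=\int x_i\,(\ell\cdot x')\,\delta_0^{-2}+O\Big(\int\rho\cE_1\Big),\label{T}\\
F_r(e_i)&=\mu a_i\int\delta_0^{-1}+O(|\ell|I_2)+O\Big(\int\rho\cE_1\Big).\label{Sh}
\end{align}

\begin{lemma}\label{coeff}
For small $\ep$,
\[
\xi\le\frac C{I_2},\quad|s|\le\frac{C\ep^{(1+\theta)/2}}{I_2}\quad\text{if }d\le3;\qquad\xi\le C,\quad|s|\le\frac C{I_4}\quad\text{if }d\ge4.
\]
\end{lemma}

\begin{proof}
For $d\ge6$ this is the boundedness of $\psi$. Let $d\le5$ and take $r=R$, so that $F_R$ is bounded by \eqref{outer}. Since $I_{4-\theta}=o(I_4)$, \eqref{N} gives
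\begin{equation}\label{sineq}
|s|I_4\le C(\xi I_{3-\theta}+I_{\beta_0}).
\end{equation}
For $d=4,5$ the right-hand side is bounded, and we are done.

For $d=2,3$, \eqref{sineq} implies $|s|\le C\ep^{(1+\theta)/2}(\xi+1/I_2)$. The eigenvalues of $\int x'\otimes x'\,\delta_0^{-2}$ are comparable to $I_2$, and $I_{2-\theta}=o(I_2)$. Hence \eqref{T} and \eqref{Sh} give
\[
\xi I_2\le C(1+|s|I_{3-\theta})\le C+C\ep^\theta(\xi I_2+1),
\]
where we used $\ep^{(1+\theta)/2}I_{3-\theta}\le C\ep^\theta I_2$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
For $d\ge3$, Lemma \ref{coeff} and $\sqrt\ep\le\rho$ show that $\cM\le CM_\ep$. The theorem then follows from \eqref{glob2}, because $\nabla\psi_2$ is a bounded constant matrix.

For $d=2$, Lemma \ref{coeff} verifies the hypotheses of Proposition \ref{plane}. This gives (ii) and the bound for $\nabla u$. To bound $p$, integrate $|\nabla p|\le C\sqrt\ep\rho^{-4}+C$ along the neck from the nearer end, and use \eqref{outer}.
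\end{proof}

\subsection{Asymptotics of the higher derivatives}

\begin{lemma}\label{conv}
Problem \eqref{limit} has a unique solution. As $\ep\to0$, we have $\psi\to\psi^*$, and $(u,p)\to(u^*,p^*)$ in $C^2\times C^1$ away from the origin, up to the boundary.
\end{lemma}

Convergence up to $\partial D_i$ is understood after translating $D_i$ back to $D_i^0$.

\begin{proof}
By \eqref{outer}, every sequence $\ep\to0$ has a subsequence that converges in this sense. The limit satisfies the first line of \eqref{limit}. It satisfies the second line by Lemma \ref{coeff}, and the last line by \eqref{glob2} and Lemma \ref{coeff}. The divergence theorem gives $\int_{\partial D}\phi\cdot\sigma\nu=0$ for $\phi\in\Psi$, and this passes to the limit.

Let $\phi\in\Psi_*$. In the neck, $\rho|\phi'|+|\phi_d|\le C\rho^{4-\beta_d}$. On $\Gamma_R^+$ we have $\rho^{-1}|(\sigma\nu)'|+|(\sigma\nu)_d|\le C\cM$. For $d\ge3$ it follows that
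\[
|\phi\cdot\sigma\nu|\le C\rho^{4-\beta_d}M_\ep\le C|x'|^{1-n}.
\]
Hence $|F_r(\phi)|\le Cr$. Letting $\ep\to0$ and then $r\to0$, we obtain the remaining condition in \eqref{limit}, with an absolutely convergent integral. For $d=2$ that condition is void.

For uniqueness, let $(u^*,p^*)$ solve \eqref{limit} with $\varphi=0$. Multiply $\nabla\cdot\sigma^*=0$ by $u^*-\psi_2^*$ and integrate over $\Omega^0\setminus\Omega_r$. The terms on $\partial D$ and on $\partial D_2^0$ vanish. The term on $\partial D_1^0\setminus\Gamma_r^+$ tends to zero, because $\psi^*\in\Psi_*$. The section $\{|x'|=r\}$ of the neck has area $O(r^{n+1})$, and on it
\[
|u^*-\psi_2^*|\le Cr^{3-\beta_d},\qquad|\sigma^*|\le Cr^{-\beta_d}.
\]
Its contribution is $O(r^{n+4-2\beta_d})$, which tends to zero in every dimension. Thus $e(u^*)=0$, and so $u^*=0$ and $p^*=0$. Uniqueness gives convergence of the whole family.
\end{proof}

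\begin{proof}[Proof of Theorem \ref{thm2}]
By Lemma \ref{coeff}, $\sup_{\Omega_R}\cE_1=o(\Lambda_\ep)$. In view of \eqref{err} and the first identity in \eqref{ck}, it suffices to prove \eqref{asp} for $P$ in place of $p$. By the form of $P$, this follows from
\begin{equation}\label{goal}
\frac c{\ep^2\Lambda_\ep}\to c_*,\qquad\frac\ell{\ep^{3/2}\Lambda_\ep}\to\ell_*.
\end{equation}
The first limit for $d=2,3$ and the second for $d\ge5$ follow from Lemma \ref{coeff}. The first for $d\ge6$ and the second for $d=4$ follow from $\psi\to\psi^*$.

Let $d=2,3$, and fix $r$. Lemma \ref{coeff} gives $\limsup_{\ep\to0}\int_{|x'|<r}\rho\cE_1\le Cr$. The substitution $x'=(B/2)^{-1/2}y'$ shows that
\[
\int_{|x'|<r}\frac{x'\otimes x'}{\delta_0^2}\,dx'=(1+o(1))\begin{cases}\sqrt2\,\pi B^{-3/2}\ep^{-1/2},&d=2,\\2\pi(\det B)^{-1/2}B^{-1}|\ln\ep|,&d=3.\end{cases}
\]
The leading term does not depend on $r$. We let $\ep\to0$ in \eqref{T}, using Lemma \ref{conv}, and then let $r\to0$. This gives the second limit in \eqref{goal}.

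For $d=4,5$ we have $\limsup_{\ep\to0}\int_{|x'|<r}\cE_1\le Cr^\theta$ and
\[
\int_{|x'|<r}\frac{dx'}{\delta_0^2}=\frac{1+o(1)}{\sqrt{\det B}}\begin{cases}2\sqrt2\,\pi^2\ep^{-1/2},&d=4,\\4\pi^2|\ln\ep|,&d=5.\end{cases}
\]
By \eqref{N}, every limit point of the bounded family $-c\int_{|x'|<R}\delta_0^{-2}$ lies within $Cr^\theta$ of $\int_{\partial D_1^0\setminus\Gamma_r^+}e_d\cdot\sigma^*\nu$, for every $r$. Hence both this family and these integrals converge, to the same number $F$. This gives the first limit in \eqref{goal}.
\end{proof}

\subsection{Lower bounds for the higher derivatives}
It remains to show that the profile does not vanish identically. For a field $w$ that is rigid in both inclusions, let $[w]\in\Psi$ be its motion in $D_1$ minus its motion in $D_2$. Thus $[u]=\psi$.

\begin{lemma}\label{nondeg}
Let $\cF$ be a linear functional on $\Psi$, and let $\phi\in\Psi$ satisfy $\cF(\phi)\ne0$. Suppose that there are $w_\ep\in\mathcal V$ and $\lambda_\ep>0$ with $[w_\ep]=\phi$ and $\int_D|\nabla w_\ep|^2\le C/\lambda_\ep$. Then there is a flux-free $\varphi\in C^{2,\gamma}(\partial D;\R^d)$ for which $\cF([u])/\lambda_\ep$ does not tend to zero.
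\end{lemma}

\begin{proof}
Define $v\in\mathcal V$ by
\[
2\mu\int_De(v):e(w)=\cF([w])\qquad\text{for all }w\in\mathcal V.
\]
Then $v$ solves the Stokes system in $\Omega$ with a pressure $q$, which we take with mean zero on $\Omega\setminus\Omega_{R/4}$. The forces and torques on $D_1$ and $D_2$ are given by $-\cF$ and $\cF$. By \eqref{var} with $w=v$ and an integration by parts,
\begin{equation}\label{recip}
\cF([u])=-\int_{\partial D}\varphi\cdot\sigma[v,q]\nu.
\end{equation}
Taking $w=w_\ep$ and then $w=v$ in the definition of $v$, we get
\[
\cF(\phi)^2\le C\lambda_\ep^{-1}\int_D|e(v)|^2\le C\lambda_\ep^{-1}|[v]|.
\]
Let $N_\ep=\|v\|_{H^1(\Omega\setminus\Omega_{R/4})}$. By the trace inequality, $N_\ep$ controls the rigid motions of $v$ in both inclusions. In particular, $N_\ep\ge\lambda_\ep/C$.

Consider $(v,q)/N_\ep$. By \eqref{necas} and \eqref{schauder}, after subtracting its motion in $D_2$, it satisfies \eqref{E} with $E\le C$. Then \eqref{glob2} and \eqref{schauder} show that it obeys \eqref{outer} for every $r>0$. A subsequence therefore converges, in the sense of Lemma \ref{conv}, to a Stokes solution $(v_0,q_0)$ in $\Omega^0$ with
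\[
v_0=0\ \text{ on }\partial D,\qquad\|v_0\|_{H^1(\Omega^0\setminus\Omega_{R/4})}=1.
\]

Suppose that $\cF([u])/\lambda_\ep\to0$ for every $\varphi$. Dividing \eqref{recip} by $N_\ep$, we find that $\sigma[v_0,q_0]\nu$ is orthogonal to all flux-free data. So it is a constant multiple of $\nu$, and it vanishes after we add a constant to $q_0$. The extension of $(v_0,q_0)$ by zero outside $D$ is then a weak Stokes solution in the connected open set $\R^d\setminus\overline{D_1^0\cup D_2^0}$. Such solutions are real analytic. Hence $v_0\equiv0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
(i) The upper bounds follow from Theorem \ref{thm1}. If $\cP\not\equiv0$, then $\cP$ is not a polynomial, since it decays at infinity. So for each $k$ there is $y'$ with $\nabla^k\cP(y')\ne0$. Evaluating \eqref{asp} and \eqref{asu} at $x'=\sqrt\ep\,y'$ gives the lower bounds for $\nabla^kp$ and $\nabla^{k+1}u$ in \eqref{rates}. By \eqref{err} and Theorem \ref{thm1}(i),
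\begin{equation}\label{small}
\|\nabla'^k\nabla u\|=o(\Lambda_\ep\ep^{-k/2}),\qquad0\le k\le m.
\end{equation}
Hence $\nabla'^k\sigma$ has the same leading term as $-\nabla'^kp\,\mathbb I$. Next, integrate \eqref{asu} with $k=1$ across the gap at a point where $\nabla\cP\ne0$. The values of $\partial_du'$ on the two walls differ by at least $\sqrt\ep\,\Lambda_\ep/C$, which is the lower bound for $\nabla u$. If $\cP\equiv0$, the assertion follows from \eqref{asp}, \eqref{small}, and Lemma \ref{normal}.

(ii) Linearity and continuity follow from \eqref{goal} and Lemma \ref{coeff}. Choose $\chi\in C_c^2(D)$ equal to $1$ in $D_1$ and to $0$ in $D_2$, uniformly bounded in $C^2(\Omega\setminus\Omega_R)$, and given in $\Omega_R$ by
\[
\chi=\chi_0\Big(\frac{x_d+\frac\ep2+h_2}{\ep+h_1+h_2}\Big).
\]
Then $|\nabla^j\chi|\le C\rho^{-2j}$ in $\Omega_R$ for $j\le2$. For a homogeneous $\phi\in\Psi$, put $w_\ep=\nabla\cdot(\chi Y)$, with $Y$ from \eqref{pot}. This field belongs to $\mathcal V$, and $[w_\ep]=\phi$. In the neck, $|\nabla w_\ep|\le C\rho^{-3}$ if $\phi$ is constant, and $|\nabla w_\ep|\le C\rho^{-2}$ if $\phi$ is linear. The corresponding energies are at most $CI_4$ and $CI_2$.

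For $d\ge4$, apply Lemma \ref{nondeg} with $\cF=c$, $\phi=e_d$, and $\lambda_\ep=1/I_4\simeq\ep^2\Lambda_\ep$. By \eqref{goal}, $c_*\ne0$ for some $\varphi$.

For $d=2,3$, let $\zeta\in\R^n\setminus\{0\}$, and take $\cF=\zeta\cdot\ell$, $\phi=\sum_i\zeta_i\phi_i$, and $\lambda_\ep=1/I_2\simeq\ep^{3/2}\Lambda_\ep$. By \eqref{cl}, $\cF(\phi)>0$. So $\zeta\cdot\ell_*\ne0$ for some $\varphi$. Since $\zeta$ is arbitrary, $\varphi\mapsto\ell_*$ is onto $\R^n$, and so is $\varphi\mapsto T$.
\end{proof}

\begin{remark}\label{lowerterms}
The second terms of $M_\ep$ for $d=3$ and $d=5$ are also needed. Let $d=3$, and suppose that $B_1-B_2$ is not a multiple of the identity. For $\phi=(Kx',0)$, use the potential $Y_{ik}=\frac12K_{ik}|x'|^2$, $i,k\le2$, with the other entries zero. Since $|\nabla'\chi|+\rho^2|\nabla\nabla'\chi|\le C\rho^{-1}$, we get $|\nabla w_\ep|\le C\rho^{-1}$, so the energy is bounded. Lemma \ref{nondeg} with $\lambda_\ep=1$ shows that $\psi^*\ne0$ for some $\varphi$. The corresponding matrix $S$ in \eqref{S} is then nonzero. Letting $\ep\to0$ in \eqref{glob1}, we obtain
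\[
\nabla'^kp^*=\nabla^k\frac{4\,x'\cdot Sx'}{(x'\cdot Bx')^2}+O(|x'|^{\theta-2-k}),\qquad0\le k\le m.
\]
The first term is nonzero and homogeneous of degree $-2-k$. Thus $\rho^{-2}$ cannot be replaced in $M_\ep$ by any weaker power. For $d=5$ we have $I_2\simeq1$, so Lemma \ref{nondeg} gives $\ell(\psi^*)\ne0$ for some $\varphi$. The same argument then applies to the term $\rho^{-3}$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ADN} S. Agmon, A. Douglis, and L. Nirenberg, Estimates near the boundary for solutions of elliptic partial differential equations satisfying general boundary conditions II, Comm. Pure Appl. Math. 17 (1964), 35--92.

\bibitem{AKKY} H. Ammari, H. Kang, D. W. Kim, and S. Yu, Quantitative estimates for stress concentration of the Stokes flow between adjacent circular cylinders, SIAM J. Math. Anal. 55 (2023).

\bibitem{BC} G. Bayada and M. Chambat, The transition between the Stokes equations and the Reynolds equation: a mathematical proof, Appl. Math. Optim. 14 (1986), 73--93.

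\bibitem{BF} F. Boyer and P. Fabrie, \emph{Mathematical Tools for the Study of the Incompressible Navier--Stokes Equations and Related Models}, Springer, 2013.

\bibitem{Cox} R. G. Cox, The motion of suspended particles almost in contact, Int. J. Multiphase Flow 1 (1974), 343--371.

\bibitem{DLTZ1} H. Dong, H. Li, H. Teng, and P. Zhang, Optimal higher derivative estimates for Stokes equations with closely spaced rigid inclusions, arXiv:2412.09135.

\bibitem{DLTZ2} H. Dong, H. Li, H. Teng, and P. Zhang, Higher derivative estimates for Stokes equations with closely spaced rigid inclusions in three dimensions, arXiv:2512.00866.

\bibitem{DLTZ3} H. Dong, H. Li, H. Teng, and P. Zhang, Sharp lower bounds for higher derivatives of the Stokes equations with closely spaced rigid inclusions, preprint, cited in \cite{LLZ}.

\bibitem{Galdi} G. P. Galdi, \emph{An Introduction to the Mathematical Theory of the Navier--Stokes Equations: Steady-State Problems}, 2nd ed., Springer, 2011.

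\bibitem{G} M. Giaquinta, \emph{Multiple Integrals in the Calculus of Variations and Nonlinear Elliptic Systems}, Princeton University Press, 1983.

\bibitem{HK} M. Hillairet and T. Kelai, Justification of lubrication approximation: an application to fluid/solid interactions, arXiv:1506.04690.

\bibitem{K} H. Kang, Quantitative analysis of field concentration in presence of closely located inclusions of high contrast, Proceedings of the ICM 2022, Vol. 7, EMS Press, 2023, 5680--5699.

\bibitem{LLZ} H. Li, P. Li, and P. Zhang, Sharp higher-derivative estimates for solutions to the Navier--Stokes equations between nearly touching rigid inclusions, arXiv:2612.20548.

\bibitem{LX1} H. Li and L. Xu, Estimates for stress concentration between two adjacent rigid inclusions in two-dimensional Stokes flow, arXiv:2204.00254.

\bibitem{LX2} H. Li and L. Xu, Estimates for stress concentration between two adjacent rigid inclusions in Stokes flow, arXiv:2310.09498.

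\bibitem{Z} Z. Zhao, Stress concentration factors for the Stokes flow with two nearly touching rigid particles, arXiv:2205.10776.

\end{thebibliography}

\end{document}
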